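# Instance-Optimal Computational Concentration of Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A computational concentration algorithm receives a random point $x$ and a membership oracle for a set $S$, and has to find a point of $S$ close to $x$. Known algorithms match the distance needed for the *worst* set of a given measure. We show that one can match the distance to the *given* set, point by point, once a part $T\subseteq S$ of inverse-polynomial measure is disregarded. Disregarding such a part is unavoidable.

For every log-concave measure on $\mathbb R^n$, we reach $S$ within $1+\eta$ times the Euclidean distance from $x$ to $S\setminus T$. On the Boolean cube, we reach $S$ within the Hamming distance from $x$ to $S\setminus T$, plus $\eta$ times the worst-case concentration radius. Both algorithms run in polynomial time for every fixed $\eta>0$, and neither assumes anything about $S$.

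It follows that Euclidean concentration of a log-concave measure is always computational, with essentially no loss. It also follows that, in these spaces, a classifier that resists efficient attacks can be corrected on a set of tiny measure so that it resists all attacks of slightly smaller budget.

## 1 Introduction

Fix a metric probability space $(X,d,\mu)$ and a set $S\subseteq X$. In many high-dimensional spaces, most points are close to $S$ unless $\mu(S)$ is tiny [Led01]. Mahloujifar and Mahmoody [MM19] asked whether a close point can be *found* efficiently with membership queries to $S$. When $S$ is the error region of a classifier, such a point is an adversarial example. The underlying question is therefore whether computational hardness can protect a classifier whose adversarial examples exist.

For product measures and $\mu(S)\ge\varepsilon$, Etesami, Mahloujifar and Mahmoody [EMM20] reach $S$ from a $1-\delta$ fraction of the points within Hamming distance $O(\sqrt{n\ln(1/\varepsilon\delta)})$. They did not obtain the right Euclidean bound for the Gaussian measure. Beigi, Etesami, Mahmoody and Najafi [BEMN25] later did, through an algorithmic transport from product measures.

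These guarantees depend on $S$ only through its measure. They are tight for half-spaces, but the errors of a particular classifier can be much closer than a half-space would be. In the opposite direction, Garg, Jha, Mahloujifar and Mahmoody [GJMM20] used digital signatures to design a distribution and a classifier whose adversarial examples are close but hard to find. This leaves the main question open for natural distributions: *can a set be close to most points and still be hard to reach?*

There is one simple way for this to happen. A hidden set of negligible measure can pass near every point, and no efficient algorithm will ever query it. We prove that, in the spaces below and up to the stated approximation, this is the only way.

### 1.1 Our Results

Throughout, $\eta\in(0,1]$ and $\kappa,\delta\in(0,1/2]$. Our first result covers all log-concave measures, including Gaussians and uniform measures on convex bodies. The algorithm accesses $\mu$ by sampling from $\mu$ times a Gaussian density, which is a standard log-concave sampling task (Section 2).

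**Theorem 1.1 (Euclidean distance).** *There is an algorithm with the following property. For every log-concave measure $\mu$ on $\mathbb R^n$, every Borel set $S$ and every $r>0$, there is a set $T\subseteq S$ with $\mu(T)\le\kappa$ such that, with probability at least $1-\delta$ over $x\sim\mu$ and the coins:*

$$\text{if }\operatorname{dist}(x,S\setminus T)\le r,\ \text{ the algorithm outputs } y\in S\text{ with }|x-y|\le(1+\eta)r.$$

*It is given $r,\eta,\kappa,\delta$ and a membership oracle for $S$, and runs in time $\operatorname{poly}(n)\,\kappa^{-O(1/\eta)}\delta^{-O(1/\eta^2)}$.*

The set $T$ appears only in the analysis. Trying several radii removes the need to supply $r$ (Remark 3.7). Our second result concerns the Hamming distance $\mathrm{HD}$, the setting of [EMM20].

**Theorem 1.2 (Hamming distance).** *Let $\mu$ be uniform on $\{0,1\}^n$. There is an algorithm with the following property. For every $S$ with $\mu(S)>\kappa$, there is a set $T\subseteq S$ with $\mu(T)\le\kappa$ such that, with probability at least $1-\delta$ over $x\sim\mu$ and the coins, it outputs $y\in S$ with*

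$$\mathrm{HD}(x,y)\le \mathrm{HD}(x,S\setminus T)+\eta\sqrt{n\ln(1/\kappa\delta)}.$$

*It is given $\eta,\kappa,\delta$ and a membership oracle for $S$, and runs in time $\operatorname{poly}(n)\,(1/\kappa\delta)^{\operatorname{poly}(1/\eta)}$.*

For $\kappa=\varepsilon/2$, the error term is an arbitrarily small fraction of the entire distance guaranteed in [EMM20]. To our knowledge, no set-by-set guarantee was known in either metric, even for the Gaussian measure.

#### 1.1.1 Extensions

**Concentration implies computational concentration.** Whatever the Euclidean concentration function of a log-concave measure is, Theorem 1.1 attains it up to a factor $1+\eta$ and an inverse-polynomial loss in the probabilities (Corollary 5.1). With the recent proof of the Kannan–Lovász–Simonovits (KLS) conjecture [BKL26, BK26], this gives dimension-free computational concentration for every isotropic convex body. It also gives worst-case bounds in *every norm* that are optimal up to a factor $O(\ln(1/\varepsilon\delta))$ (Corollary 5.2).

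**Beyond log-concavity.** Theorem 3.6 covers, in particular, every density whose logarithm has a $\beta$-Lipschitz gradient. The extra factor in the running time is $e^{O(\beta r^2/\eta)}$.

**Limits.** The set $T$ cannot be dropped, and $\Omega(1/\kappa)$ queries are necessary (Section 6). The error in Theorem 1.2 is additive, and we prove that theorem only for the uniform cube.

#### 1.1.2 Polynomial-time Attacks on Robust Learning

Earlier attacks show that hardness cannot make a classifier more robust than the isoperimetric bound. Our attacks show that hardness adds almost nothing to the robustness of any individual classifier. If the classifier resists our algorithm, then correcting it on a set of measure $\kappa$ makes it resist unbounded attackers of slightly smaller budget (Corollary 5.3). In these spaces, a gap like that of [GJMM20] must come from adversarial examples hidden in a set of negligible measure.

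### 1.2 Technical Overview

**Euclidean distance.** We add Gaussian noise of variance $1/s$ to $x$, obtaining $z$, and work with the posterior law $\pi$ of $x$ given $z$. If $x$ is within distance $r$ of a typical point of $S$, then $\pi(S)$ is at least about $e^{-sr^2/2}$. Since $\pi$ is $s$-strongly log-concave, a set of mass $e^{-H}$ lies within about $\sqrt{2H/s}$ of a typical sample. The two estimates cancel and give distance $r$. The lower-order terms become negligible when $sr^2$ is a large multiple of $\ln(1/\kappa\delta)$, and then $e^H$ is still polynomial.

We therefore need to realize the second estimate algorithmically, with its sharp constant. We run two stochastic localization processes [Eld13, EM22] with the same Gaussian noise, one for $\pi$ and one for $\pi$ conditioned on $S$. The analysis is a discrete form of Lehec's proof of Talagrand's transport inequality [Leh13], combined with the contraction estimate of Mikulincer and Shenfeld [MS24]. Using samples in place of means makes the output distribution exact.

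The first estimate is the Gaussian shift inequality also used in randomized smoothing [CRK19]. That short-time heat flow detects distances is classical; see [HR03].

**Hamming distance.** The cancellation fails on the cube, because the Hamming metric is not Euclidean. Instead, we move the mean of the posterior by a vector $w$, paying $\|w\|_1$, so that $S$ becomes reasonably likely. A small penalty on $|w|^2$ has two effects.

1. The best $w$ becomes computable. It solves a mean-field equation, in the spirit of [CD16], and Maurey's empirical method [Pis81] approximates it from a constant number of gradients.
2. The optimal cost becomes almost 1-Lipschitz in $z$. Such a function changes by little more than the transport distance between any two measures of small relative entropy. A matching argument then shows that the cost is at most about $\mathrm{HD}(x,S\setminus T)$.

The transport statement (Lemma 4.1) comes from convexity of entropy along Schrödinger bridges, due to Léonard [Léo17] and Samson [Sam22]. We prove the form we need. A related $L^2$ statement for monotonicity appears in [FP24].

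## 2 Preliminaries

**General notation.** We write $|\cdot|$ for the Euclidean norm, $a_+=\max(a,0)$, and $\mathrm{KL}$ for relative entropy. The distance to the empty set is infinite. Algorithms use real arithmetic and can sample Gaussian and uniform variables.

**Tilts and oracles.** Let $\mu$ have density $e^{-V}$, where $V$ may take the value $+\infty$. We call $\mu$ *$c$-strongly log-concave* if $V-c|x|^2/2$ is convex. We call it *$\beta$-semi-log-concave* if $V+\beta|x|^2/2$ is convex, so $\beta=0$ is the log-concave case. Its *tilts* are the probability measures

$$\mu_{\theta,s}(dx)\propto e^{\langle\theta,x\rangle-s|x|^2/2}\mu(dx).$$

The Euclidean algorithms have an oracle that samples $\mu_{\theta,s}$ for $s>\beta$, and these measures are log-concave. For Gaussian $\mu$ they are Gaussian. In general they can be sampled in polynomial time from an evaluation oracle for $V$, under the usual input conventions [LV06]. A total variation error $\zeta$ per call adds at most $\zeta$ per call to our failure probabilities.

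**Lemma 2.1.** *Let $\pi$ be $1$-strongly log-concave, let $s\ge0$ and $c=1+s$, and let $m(\theta)$ be the mean of $\pi_{\theta,s}$. Then $m$ is $1/c$-Lipschitz, and $X\sim\pi_{\theta,s}$ satisfies*

$$\mathbb E e^{\langle w,X-m(\theta)\rangle}\le e^{|w|^2/2c}\ \text{ for all } w,\qquad \mathbb E e^{c|X-m(\theta)|^2/4}\le2^{n/2}.$$

*Proof.* The Brascamp–Lieb inequality [BL76] bounds the covariance of a $c$-strongly log-concave measure by $I/c$. The covariance of $\pi_{\theta,s}$ is the Hessian in $\theta$ of its log-normalizer, whose gradient is $m$. This gives the first two claims. For the last, average the second over $w\sim N(0,cI/2)$. ∎

**Lemma 2.2.** *Let $\rho,b>0$ and $\sqrt s\,|x-y|\le\rho$. If a set $B$ has measure at most $e^{-(\rho+b)^2/2}$ under $N(y,I/s)$, then it has measure at most $e^{-b^2/2}$ under $N(x,I/s)$.*

*Proof.* The likelihood ratio has $L^q$ norm at most $e^{(q-1)\rho^2/2}$. Apply Hölder's inequality with $q=1+b/\rho$. ∎

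**Notation on the cube.** The point $x^i$ is $x$ with coordinate $i$ flipped. Distributions are identified with their densities with respect to the uniform measure $\mu$, and $W_1$ is the optimal transport cost for $\mathrm{HD}$. The self-adjoint noise operator $\mathsf N_s$ flips each coordinate independently with probability $s$. The product measure with mean $u$ is $\mathrm{Ber}(u)$.

For a function $\varphi$ on the cube, $\bar\varphi(u)=\mathbb E_{\mathrm{Ber}(u)}\varphi$ is its multilinear extension. The $i$th entry of $\nabla\varphi(z)$ is the value of $\varphi$ with $z_i=1$ minus its value with $z_i=0$. Thus $\nabla\bar\varphi(u)=\mathbb E_{\mathrm{Ber}(u)}\nabla\varphi$.

We use two standard facts.

- Marton's inequality [Mar86]: $W_1(p,\mu)\le\sqrt{n\,\mathrm{KL}(p\|\mu)/2}$.
- A consequence of McDiarmid's inequality [McD89]: if $\mu(A)\ge e^{-L}$, then $\Pr[\mathrm{HD}(x,A)>\sqrt{2nL}]\le e^{-L}$.

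## 3 Instance-Optimal Computational Concentration for Euclidean Distance

### 3.1 Transport for Strongly Log-Concave Measures

**Theorem 3.1.** *Let $\pi$ be $\sigma^{-2}$-strongly log-concave and $\pi(S)\ge e^{-H}$. Put $M=2n+4H+6$, and let $K\ge1$ be an integer. There is an algorithm that maps $x\sim\pi$ to $y\sim\pi(\cdot\mid S)$, using an expected $O(K^3e^H)$ tilt samples, membership queries and vector operations. For all $\lambda\in(0,1/2]$ and $\ell\ge1$, with probability at least $1-2e^{-\ell}-3M^2/K$,*

$$|x-y|\le\sigma\Big((1+\lambda)\sqrt{2H+4\ell/\lambda}+1\Big).$$

Rescale so that $\sigma=1$. Put $\Delta=K^{-2}$, $N=K^3$, $c_k=1+k\Delta$ and $Q=\pi(\cdot\mid S)$. Let $m_k(\theta)$ be the mean of $\pi_{\theta,k\Delta}$.

The *observation process* of a law $P$ draws a hidden $X\sim P$. It sets $\theta_0=0$ and $\theta_{k+1}=\theta_k+\Delta X+\sqrt\Delta\,\xi_k$, with independent standard Gaussians $\xi_k$. By Bayes' rule, $X$ has law $P_{\theta_k,k\Delta}$ given $\theta_0,\dots,\theta_k$. Hence $(\theta_k)$ is also the Markov chain whose $k$th step is $\Delta$ times a fresh sample of $P_{\theta_k,k\Delta}$, plus an independent $N(0,\Delta I)$ vector.

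**Construction 3.2 (Coupled localization).** On input $x$, set $\theta_0=\theta'_0=0$. For $k=0,\dots,N-1$:

1. Set $\theta_{k+1}=\theta_k+\Delta x+\sqrt\Delta\,\xi_k$ with a fresh standard Gaussian $\xi_k$.
2. Sample $X_k\sim\pi_{\theta_{k+1},(k+1)\Delta}$, and define $g_k$ by $\theta_{k+1}=\theta_k+\Delta X_k+\sqrt\Delta\,g_k$.
3. Sample $Y_k\sim Q_{\theta'_k,k\Delta}$, and set $\theta'_{k+1}=\theta'_k+\Delta Y_k+\sqrt\Delta\,g_k$.

Output $y\sim Q_{\theta'_N,N\Delta}$. Each tilt of $Q$ is sampled by drawing from the same tilt of $\pi$ until the sample lies in $S$.

Let $\mathcal F_k$ be generated by $(\theta_j,\theta'_j)_{j\le k}$ and $(X_j,Y_j)_{j<k}$.

**Claim 3.3.** *Given $\mathcal F_k$, the variables $X_k,g_k,Y_k$ are independent, with laws $\pi_{\theta_k,k\Delta}$, $N(0,I)$ and $Q_{\theta'_k,k\Delta}$. The output has law $Q$, and the expected cost is as in Theorem 3.1.*

*Proof.* Assume inductively that $x\sim\pi_{\theta_k,k\Delta}$ given $\mathcal F_k$. Given also $\theta_{k+1}$, the variable $X_k$ is an independent copy of $x$. So, given $\mathcal F_k$, the pair $(X_k,g_k)$ has the law of $(x,\xi_k)$. The sample $Y_k$ uses only $\theta'_k$ and fresh coins. Neither $X_k$ nor $Y_k$ reveals more about $x$ once $\mathcal F_k$ and $\theta_{k+1}$ are known, which continues the induction.

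Thus $(\theta'_k)$ is the observation process of $Q$, and $y\sim Q$. The law of $\theta'_k$ has density $\pi_{\theta,k\Delta}(S)/\pi(S)$ with respect to that of $\theta_k$. Each rejection step therefore takes $1/\pi(S)$ trials in expectation. ∎

The pair $(Y_k,\theta'_k)$ is distributed as the hidden point and observation for $Q$. Its law is therefore at most $e^H$ times that of $(X_k,\theta_k)$. By Lemma 2.1 and Markov's inequality,

$$\Pr\big[c_k|Y_k-m_k(\theta'_k)|^2>4H+2n+4v\big]\le e^{-v}\qquad(v\ge0).$$

Consequently,

$$\mathbb E|Y_k-m_k(\theta'_k)|^4\le M^2/c_k^2.\tag{1}$$

The same bound holds for $(X_k,\theta_k)$, and with $k=N$ for $(x,\theta_N)$ and $(y,\theta'_N)$. Define

$$u_k=\mathbb E[Y_k\mid\mathcal F_k]-m_k(\theta'_k),\qquad \zeta_k=Y_k-\mathbb E[Y_k\mid\mathcal F_k],\qquad \mathcal E=\sum_{k<N}\Delta\frac{c_k}{c_{k+1}}|u_k|^2.$$

**Claim 3.4.** *With probability at least $1-16M/K$, we have $|x-y|\le\sqrt{\mathcal E}+1$.*

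*Proof.* Let $D_k=\theta'_k-\theta_k$ and $W_k=\Delta\sum_{j<k}(\zeta_j-X_j+m_j(\theta_j))$. The process $W$ is a martingale, and (1) gives $\mathbb E|W_k|^2\le2M\Delta^2N=2M/K$. Since $D_{k+1}=D_k+\Delta(Y_k-X_k)$,

$$D_{k+1}-W_{k+1}=D_k-W_k+\Delta\big(m_k(\theta'_k)-m_k(\theta_k)\big)+\Delta u_k.$$

The function $m_k$ is $1/c_k$-Lipschitz, and $1+\Delta/c_k=c_{k+1}/c_k$. Hence

$$\frac{|D_{k+1}-W_{k+1}|}{c_{k+1}}\le\frac{|D_k-W_k|}{c_k}+\frac{\Delta|W_k|}{c_kc_{k+1}}+\frac{\Delta|u_k|}{c_{k+1}}.$$

The weights $\Delta/(c_kc_{k+1})$ sum to $1-1/c_N$. By Cauchy–Schwarz, the last terms therefore sum to at most $\sqrt{\mathcal E}$. Also $|m_N(\theta'_N)-m_N(\theta_N)|\le|D_N|/c_N$. We conclude that

$$|x-y|\le\sqrt{\mathcal E}+|x-m_N(\theta_N)|+|y-m_N(\theta'_N)|+\frac{|W_N|}{c_N}+\sum_{k<N}\frac{\Delta|W_k|}{c_kc_{k+1}}.$$

Since $c_N>K$, the terms after $\sqrt{\mathcal E}$ have total $L^2$ norm at most $(2+\sqrt2)\sqrt{M/K}$. Chebyshev's inequality finishes the proof. ∎

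**Claim 3.5.** *With probability at least $1-2e^{-\ell}-M^2/K$, we have $(1-\lambda)\mathcal E\le2H+4\ell/\lambda$.*

*Proof.* Let $w_k=c_ku_k/c_{k+1}$, which is a function of $\theta'_k$. Consider the following function of the path $(\theta'_k)$:

$$Z=\sum_{k<N}\big\langle w_k,\ \theta'_{k+1}-\theta'_k-\Delta m_k(\theta'_k)\big\rangle-\frac{\mathcal E}2.$$

Suppose first that the path were the observation process of $\pi$. By Lemma 2.1, its centered $k$th step would be subgaussian with variance proxy $\Delta^2/c_k+\Delta=\Delta c_{k+1}/c_k$. This would give $\mathbb Ee^Z\le1$. The actual law of the path is at most $e^H$ times that law. So $Z\le H+\ell$ except with probability $e^{-\ell}$.

In the actual process, $Z=\mathcal E/2+Z_1+Z_2$, where

$$Z_1=\sqrt\Delta\sum_k\langle w_k,g_k\rangle,\qquad Z_2=\Delta\sum_k\langle w_k,\zeta_k\rangle.$$

Since $\Delta\sum|w_k|^2\le\mathcal E$, we have $\mathbb Ee^{-\lambda Z_1-\lambda^2\mathcal E/2}\le1$. Thus $Z_1\ge-\lambda\mathcal E/2-\ell/\lambda$ except with probability $e^{-\ell}$.

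Both $|w_k|^2$ and $\mathbb E[|\zeta_k|^2\mid\mathcal F_k]$ are at most $\mathbb E[|Y_k-m_k(\theta'_k)|^2\mid\mathcal F_k]$. So (1) gives $\mathbb EZ_2^2\le\Delta^2NM^2=M^2/K$, and $|Z_2|\le1$ except with that probability.

Together, these bounds give $(1-\lambda)\mathcal E/2\le H+\ell+\ell/\lambda+1\le H+2\ell/\lambda$. ∎

Theorem 3.1 follows from the three claims, because $(1-\lambda)^{-1/2}\le1+\lambda$ and $16M\le2M^2$.

### 3.2 Putting Things Together

**Theorem 3.6.** *The conclusion of Theorem 1.1 holds for every $\beta$-semi-log-concave $\mu$, given $\beta$, with running time*

$$\operatorname{poly}(n)\,\kappa^{-O(1/\eta)}\delta^{-O(1/\eta^2)}e^{O(\beta r^2/\eta)}.$$

*Proof.* Set $\lambda=\eta/8$, $\ell=\ln(8/\delta)$, and

$$\rho^2=\frac{2\ell}{\lambda^2}+\frac{\ln(1/\kappa)+\beta r^2}{\lambda},\qquad s=\frac{\rho^2}{r^2},\qquad H=\ln\frac1\kappa+\frac{(\rho+\sqrt{2\ell})^2}2.$$

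**The algorithm.** Sample $z\sim N(x,I/s)$. Given $z$, the input has law $\pi=\mu_{sz,s}$. This law is $(s-\beta)$-strongly log-concave, and its tilts are tilts of $\mu$. Run Theorem 3.1 on $\pi$ with $K=\lceil12M^2/\delta\rceil$. Abort if the cost exceeds $4/\delta$ times the bound stated there. Since $H\le\rho^2$, the running time is as claimed.

**The exceptional set.** Let $B=\{z:\mu_{sz,s}(S)<e^{-H}\}$. If $y\sim\mu$ and $z\sim N(y,I/s)$, then

$$\Pr[y\in S,\ z\in B]=\mathbb E\big[1_B(z)\,\mu_{sz,s}(S)\big]\le e^{-H}.$$

Let $T$ consist of the points $y\in S$ for which $N(y,I/s)$ gives $B$ measure greater than $e^{-H}/\kappa$. By Markov's inequality, $\mu(T)\le\kappa$.

The measure of $B$ under $N(y,I/s)$ is continuous in $y$. On the closure of $S\setminus T$ it is therefore at most $e^{-H}/\kappa=e^{-(\rho+\sqrt{2\ell})^2/2}$. By Lemma 2.2, every $x$ with $\operatorname{dist}(x,S\setminus T)\le r$ satisfies $\Pr[z\in B\mid x]\le e^{-\ell}$.

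**The distance.** Condition on any $z\notin B$. Theorem 3.1 applies, and the algorithm aborts or violates its bound with probability at most $2e^{-\ell}+\delta/2$. Our parameters satisfy

$$1\le\sqrt{2\ell}\le\lambda\rho,\qquad 2\ln(1/\kappa)+4\ell/\lambda\le2\lambda\rho^2,\qquad\beta\le\lambda s.$$

Hence $2H+4\ell/\lambda\le(1+2\lambda)^2\rho^2$ and $(s-\beta)^{-1/2}\le(1+\lambda)r/\rho$. The bound of Theorem 3.1 becomes

$$|x-y|\le r(1+\lambda)\big((1+\lambda)(1+2\lambda)+\lambda\big)\le(1+\eta)r.$$

The total failure probability is at most $3e^{-\ell}+\delta/2<\delta$. ∎

**Remark 3.7 (All radii at once).** Let $\mu$ be log-concave and $0<\xi<R$. Run the algorithm for the $J$ radii $\xi(1+\eta)^j$ needed to cover $[\xi,R]$, with parameters $\kappa/J$ and $\delta/J$. Keep the closest output, and let $T$ be the union of the exceptional sets. With probability at least $1-\delta$, whenever $\operatorname{dist}(x,S\setminus T)\le R$ we get

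$$|x-y|\le(1+\eta)^2\max\{\operatorname{dist}(x,S\setminus T),\,\xi\}.$$

The running time grows by a factor $J^{O(1/\eta^2)}$.

## 4 Instance-Optimal Computational Concentration for Hamming Distance

In this section $\mu$ is uniform on $\{0,1\}^n$, and we prove Theorem 1.2.

### 4.1 Almost Lipschitz Functions

**Lemma 4.1.** *Suppose that $\sum_i(|\Psi(x)-\Psi(x^i)|-1)_+^2\le\Gamma^2$ for every $x$. If $\mathrm{KL}(p\|\mu)\le L$ and $\mathrm{KL}(q\|\mu)\le L$, then*

$$|\mathbb E_p\Psi-\mathbb E_q\Psi|\le W_1(p,q)+3\Gamma\sqrt L.$$

*Proof.* By mixing with $\mu$ and taking a limit, we may assume $p,q>0$. Let $F_if(x)=f(x^i)$, $\mathcal L=\sum_i(F_i-I)$ and $P_v=e^{v\mathcal L}$. With $d=\mathrm{HD}(x,y)$, the kernel of $P_\varepsilon$ is $e^{-n\varepsilon}(\cosh\varepsilon)^{n-d}(\sinh\varepsilon)^d$.

Let $\Pi$ be the coupling of $p$ and $q$ with least relative entropy with respect to $\mu(x)P_\varepsilon(x,y)$. By Lagrange multipliers, $\Pi(x,y)=\mu(x)a(x)P_\varepsilon(x,y)b(y)$ with $a,b>0$. For every coupling, this relative entropy is $\mathbb E[d]\ln\coth\varepsilon+O_n(1)$. Hence $\mathbb E_\Pi d\to W_1(p,q)$ as $\varepsilon\to0$.

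**The interpolation.** For $\tau\in[0,1]$, put

$$a_\tau=P_{\varepsilon\tau}a,\qquad b_\tau=P_{\varepsilon(1-\tau)}b,\qquad\rho_\tau=a_\tau b_\tau,\qquad\lambda_i=\varepsilon\frac{F_ib_\tau}{b_\tau},\qquad\lambda'_i=\varepsilon\frac{F_ia_\tau}{a_\tau}.$$

Then $\rho_0=p$ and $\rho_1=q$. Write $\mathbb E_\tau$ for expectation under $\rho_\tau$. For any time-dependent function $g$, self-adjointness gives $\frac d{d\tau}\mathbb E_\tau g=\mathbb E_\tau\mathcal Gg$, where

$$\mathcal Gg=\frac{(\partial_\tau+\varepsilon\mathcal L)(b_\tau g)}{b_\tau}=\partial_\tau g+\sum_j\lambda_j(F_jg-g).\tag{2}$$

After reversing time, the same identity holds with $a_\tau$ and $\lambda'$. The total rate $D_\varepsilon=\mathbb E_\tau\sum_i\lambda_i=\mathbb E_\tau\sum_i\lambda'_i$ does not depend on $\tau$. Differentiating the kernel in $\varepsilon$ gives

$$D_\varepsilon=\varepsilon\,\mathbb E_\mu[a(\mathcal L+n)P_\varepsilon b]=\mathbb E_\Pi\big[d\,\varepsilon\coth\varepsilon+(n-d)\,\varepsilon\tanh\varepsilon\big]\longrightarrow W_1(p,q).$$

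**The rates are spread out.** Since $F_i$ commutes with $\mathcal L$, we have $\mathcal G\lambda_i=0$. So for every smooth convex $\zeta$,

$$\mathcal G\zeta(\lambda_i)=\sum_j\lambda_j\big[\zeta(F_j\lambda_i)-\zeta(\lambda_i)-\zeta'(\lambda_i)(F_j\lambda_i-\lambda_i)\big],\tag{3}$$

and every term is nonnegative. In particular, $e(\tau)=\mathbb E_\tau\sum_i(\lambda_i-\varepsilon)^2$ is nondecreasing. Its counterpart $\tilde e(\tau)$, defined with $\lambda'$, is nonincreasing.

Now take $\zeta(v)=v\ln(v/\varepsilon)-v+\varepsilon$. By (2), $\mathcal G\ln b_\tau=\sum_i\zeta(\lambda_i)$. We have $F_i\lambda_i=\varepsilon^2/\lambda_i$. With $u=\lambda_i/\varepsilon$, the term $j=i$ in (3) therefore equals

$$\varepsilon^2(u^2-1-2\ln u)\ge(\lambda_i-\varepsilon)^2.$$

Thus $\frac{d^2}{d\tau^2}\mathbb E_\tau\ln b_\tau\ge e(\tau)$. Symmetrically, $\frac{d^2}{d\tau^2}\mathbb E_\tau\ln a_\tau\ge\tilde e(\tau)$. The entropy $k(\tau)=\mathbb E_\tau\ln\rho_\tau$ is nonnegative, so

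$$2L\ge k(0)+k(1)-2k(\tfrac12)=\int_0^1\min(\tau,1-\tau)\,k''(\tau)\,d\tau\ge\frac{e(\frac12)+\tilde e(\frac12)}8.$$

**The change in $\Psi$.** For $\tau\le1/2$, identity (2) and Cauchy–Schwarz give

$$\Big|\frac d{d\tau}\mathbb E_\tau\Psi\Big|\le D_\varepsilon+\Gamma\Big(\sqrt{e(\tfrac12)}+\varepsilon\sqrt n\Big).$$

For $\tau\ge1/2$, the reversed identity gives the same bound with $\tilde e$. Integrate over $\tau$, use $\frac12\sqrt{32L}\le3\sqrt L$, and let $\varepsilon\to0$. ∎

### 4.2 The Cost Function

Let $\alpha\le1/25$ be a parameter, fixed at the end with $1/\alpha=\operatorname{poly}(1/\eta)$. Set

$$L=\ln\frac8{\kappa\delta},\quad s=\alpha^2,\quad t=2s(1-s),\quad\Lambda=\alpha\sqrt{n/L},\quad H=\frac{3L}\alpha,\quad\gamma=\alpha s^4.$$

Then $\mathsf N_t=\mathsf N_s^2$ and $\Lambda L=\alpha\sqrt{nL}$. If $L>s^2n/4$, exhaustive search fits in the time bound. We therefore assume $L\le s^2n/4$, which gives $\Lambda\ge1$ and $2\sqrt{nL}\le sn$.

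Let $h=\max(1_S,e^{-H})$ and $\varphi=-\ln\mathsf N_th$, so that $0\le\varphi\le H$. Let $m(z)\in\{s,1-s\}^n$ be the mean of an $\mathsf N_s$-noisy copy of $z$. For $w$ with $m(z)+w\in[0,1]^n$, define

$$J_z(w)=\|w\|_1+\Lambda\Big(\frac\gamma2|w|^2+\bar\varphi(m(z)+w)\Big),\qquad\Phi(z)=\min_wJ_z(w).$$

Taking $w=0$ shows that $0\le\Phi\le\Lambda\mathsf N_s\varphi\le\Lambda H$. Hence every minimizer $w^*$ satisfies

$$|w^*|^2\le2H/\gamma.\tag{4}$$

**Claim 4.2.** *The function $\Psi=\mathsf N_s\Phi$ satisfies the hypothesis of Lemma 4.1 with $\Gamma=\Lambda\sqrt{6L}$.*

*Proof.* Put $\sigma_i(z)=(\Phi(z^i)-\Phi(z)-1)_+$, and let $w^*$ minimize $J_z$. We first show that $\sigma_i(z)\le\Lambda\gamma|w^*_i|/s$. There are two cases.

- Suppose $|w_i^*|<s$. The constraint on coordinate $i$ is inactive, so optimality gives $\Lambda|\partial_i\bar\varphi(m(z)+w^*)|\le1+\Lambda\gamma|w_i^*|$. The same $w^*$ is feasible at $z^i$. Since $\bar\varphi$ is affine in coordinate $i$, using it there raises the cost by at most $1+\Lambda\gamma|w_i^*|$.
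- Suppose $|w_i^*|\ge s$. At $z^i$, use the shift that leads to the same point $m(z)+w^*$. This raises the cost by at most $1+\Lambda\gamma/2$.

By (4), it follows that $\sum_i\sigma_i(z)^2\le2\Lambda^2\gamma H/s^2$.

Now let $z$ be an $\mathsf N_s$-noisy copy of $x$. Then $\mathbb E\sigma_i(z^i)\le\frac{1-s}s\mathbb E\sigma_i(z)$, and so

$$|\Psi(x)-\Psi(x^i)|\le\mathbb E|\Phi(z)-\Phi(z^i)|\le1+\mathbb E\sigma_i(z)+\mathbb E\sigma_i(z^i)\le1+\frac{\mathbb E\sigma_i(z)}s.$$

By Jensen's inequality, we may take $\Gamma^2=2\Lambda^2\gamma H/s^4=6\Lambda^2L$. ∎

**Claim 4.3.** *Let $\Theta=\mathsf N_s^3\Phi$. There are sets $T\subseteq S$ and $T'\subseteq\{0,1\}^n$, each of measure less than $e^{-L}$, such that*

$$\Theta(x)\le\mathrm{HD}(x,S\setminus T)+10\Lambda L\qquad\text{for all }x\notin T'.$$

*Proof.* Form a bipartite graph between a copy of the cube and $S$. Join $x$ to $y$ when $\Theta(x)>\mathrm{HD}(x,y)+10\Lambda L$. Let $T'$ and $T$ be the two sides of a maximal matching. The displayed inequality follows from maximality, so it remains to bound the size of the matching.

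Suppose it has at least $e^{-L}2^n$ edges. Let $p$ and $q$ be uniform on $T'$ and $T$. Their densities are at most $e^L$, and averaging over the matching gives

$$\mathbb E_p\Theta>W_1(p,q)+10\Lambda L.\tag{5}$$

The operator $\mathsf N_t$ resamples a random set $I$ of coordinates, with $\mathbb E|I|=2tn$. Apply Marton's inequality on $I$, conditionally on the other coordinates. The chain rule and Jensen's inequality give $W_1(\mathsf N_tp,p)\le\sqrt{tnL}\le\sqrt2\,\Lambda L$.

Next, $h\ge e^{-L}q$, so $\varphi\le L-\ln\mathsf N_tq$. Relative entropy is nonnegative, and therefore

$$\mathbb E_q\Psi\le\Lambda\,\mathbb E_{\mathsf N_tq}\varphi\le\Lambda L.$$

Apply Lemma 4.1 to $\mathsf N_tp$ and $q$, whose densities are at most $e^L$. We obtain

$$\mathbb E_p\Theta=\mathbb E_{\mathsf N_tp}\Psi\le W_1(p,q)+(1+\sqrt2+3\sqrt6)\Lambda L.$$

This contradicts (5). ∎

### 4.3 Two Subroutines

Put $R=\lceil H+L\rceil$ and $\ell=2L+\ln R$. Then $\ell=O(L\ln(1/\alpha))$.

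**Claim 4.4.** *Given $z$, in time $\operatorname{poly}(n)\exp(L\alpha^{-O(1)})$ one can find a feasible $w$ such that $J_z(w)\le\Phi(z)+\Lambda L$, except with probability $e^{-\ell}$.*

*Proof.* We first show that $|\nabla\varphi|\le G:=\sqrt H/t^2$ everywhere. Fix a point $z'$, and let $\nu$ be the law of its $\mathsf N_t$-noisy copy, reweighted by $h$. The relative entropy of $\nu$ with respect to the unweighted law is at most $\varphi(z')\le H$. Let $\nu_i$ be the probability under $\nu$ that coordinate $i$ is flipped. Superadditivity of relative entropy and Pinsker's inequality give $\sum_i(\nu_i-t)^2\le H/2$. Moreover,

$$\frac{\mathsf N_th(z'^{\,i})}{\mathsf N_th(z')}=\nu_i\frac{1-t}t+(1-\nu_i)\frac t{1-t}.$$

As a function of $\nu_i$, this ratio equals $1$ at $t$, has slope at most $1/t$, and is at least $t$. Its logarithm is thus at most $|\nu_i-t|/t^2$ in absolute value, which proves the gradient bound.

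Write $m=m(z)$. For a vector $g$, let $\mathrm{Thr}(g)$ minimize $\|w\|_1/\Lambda+\gamma|w|^2/2+\langle g,w\rangle$ over feasible $w$. This map acts coordinatewise by soft thresholding, scaling and clipping, and it is $1/\gamma$-Lipschitz. Since $\bar\varphi$ is affine in each coordinate, a minimizer $w^*$ of $J_z$ satisfies

$$w^*=\mathrm{Thr}(g^*),\qquad g^*=\mathbb E_{\mathrm{Ber}(m+w^*)}\nabla\varphi.$$

By (4) and the gradient bound, $J_z$ is $\alpha^{-O(1)}\sqrt n$-Lipschitz within distance $\sqrt L$ of $w^*$. So there is an $\varepsilon_1=\alpha^{O(1)}\sqrt L$ such that

$$|g-g^*|\le2\varepsilon_1\quad\Longrightarrow\quad J_z(\mathrm{Thr}(g))\le\Phi(z)+\Lambda L/2.$$

Let $k=\lceil2G^2/\varepsilon_1^2\rceil$, which is $\alpha^{-O(1)}$. Consider the average of $\nabla\varphi$ over $k$ independent samples. Under $\mathrm{Ber}(m+w^*)$, it is within $\varepsilon_1$ of $g^*$ with probability at least $1/2$, by Chebyshev's inequality.

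The algorithm instead draws the $k$ samples from $\mathrm{Ber}(m)$. The second moment of the likelihood ratio is

$$\prod_i\Big(1+\frac{(w_i^*)^2}{s(1-s)}\Big)^k\le\exp(L\alpha^{-O(1)}).$$

By Cauchy–Schwarz, the same event has probability at least $\exp(-L\alpha^{-O(1)})$.

Repeat the experiment $\exp(L\alpha^{-O(1)})$ times. Each time, estimate the average gradient within $\varepsilon_1$ and apply $\mathrm{Thr}$. Estimate $J_z$ of each candidate within $\Lambda L/4$, and return the best. Since $e^{-H}\le\mathsf N_th\le1$, sampling gives all these estimates within the stated time and total error probability. ∎

The last step uses Marton's sequential coupling, implemented by sampling as in [BEMN25]. We need a tail bound that is sensitive to the bias of the coordinates. Its multiplicative potential is in the spirit of [EMM20].

**Lemma 4.5.** *Let $\pi=\mathrm{Ber}(u)$ with $u\in(0,1)^n$, let $\pi(S)\ge e^{-H}$, and put $V=\sum_i\min(u_i,1-u_i)$. For independent uniform $\xi_i\in[0,1]$, define*

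$$x'_i=1[\xi_i\le u_i],\qquad y_i=1[\xi_i\le q_i],$$

*where $q_i$ is the probability that coordinate $i$ is $1$ under $\pi(\cdot\mid S)$, given the prefix $y_{<i}$. Then $y\in S$ almost surely, and for $0<\lambda\le1$,*

$$\mathbb Ee^{\lambda\mathrm{HD}(x',y)}\le\pi(S)^{-1/2}e^{6\lambda^2V}.$$

*Given $\xi$, the point $y$ can be computed in time $\operatorname{poly}(n,e^\ell,e^H)$, except with probability $e^{-\ell}$ over $\xi$ and the coins.*

*Proof.* Clearly $y\sim\pi(\cdot\mid S)$. Fix $y_{<i}$, and let $p(\cdot)$ and $q(\cdot)$ be the laws of $x'_i$ and $y_i$. Let $b$ be a symbol with $q(b)\ge p(b)$. A mismatch has probability $q(b)-p(b)$ and forces $y_i=b$.

Let $c$ be a symbol with $p(c)\le1/2$, and put $D=|\sqrt{q(c)}-\sqrt{p(c)}|$. Checking the cases $b=c$ and $b\ne c$ gives

$$(q(b)-p(b))\sqrt{p(b)/q(b)}\le2D\sqrt{p(c)}.$$

Also $\sqrt{p(0)q(0)}+\sqrt{p(1)q(1)}\le1-D^2/2$. Therefore

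$$\mathbb E\Big[e^{\lambda1[x'_i\ne y_i]}\sqrt{p(y_i)/q(y_i)}\Big]\le1-\frac{D^2}2+2(e^\lambda-1)D\sqrt{p(c)}\le1+6\lambda^2p(c).$$

The product of the ratios $p(y_i)/q(y_i)$ over all coordinates equals $\pi(S)$. Iterating the last bound proves the moment inequality.

To compute $y$, estimate each $q_i$ from $k$ rejection samples. This changes $y_i$ with probability at most $k^{-1/2}$. Along the ideal run, one rejection sample takes $\mathbb E[1/\pi(S\mid y_{<i})]\le e^H$ trials in expectation. Take $k=\lceil4n^2e^{2\ell}\rceil$, and abort after $2e^\ell$ times the bound on the expected number of trials. ∎

### 4.4 Putting Things Together

**Construction 4.6.** On input $x$, run $R$ independent rounds of the following, and output the closest point of $S$ found.

1. Sample an $\mathsf N_s^3$-noisy copy $z$ of $x$.
2. Compute $w$ from $z$ by Claim 4.4.
3. Put $u^0_i=t+(1-2t)m_i(z)$ and $u=u^0+(1-2t)w$. Draw $\xi_i$ uniformly from $[0,u_i^0]$ if $x_i=1$, and from $(u_i^0,1]$ otherwise.
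4. Run the algorithm of Lemma 4.5 on $\pi=\mathrm{Ber}(u)$ and $\xi$.

*Proof of Theorem 1.2.* The running time is $\operatorname{poly}(n)\exp(L\alpha^{-O(1)})$.

**One round.** Given $z$ and $w$, the input has law $\mathrm{Ber}(u^0)$. So the $\xi_i$ are independent and uniform, and $x_i=1[\xi_i\le u_i^0]$.

Suppose that $J_z(w)\le2\sqrt{nL}$, and write $\bar\varphi=\bar\varphi(m(z)+w)$. Then $\|w\|_1\le sn$ and $\bar\varphi\le2L/\alpha\le H-1$. By Jensen's inequality, $\mathbb E_\pi h\ge e^{-\bar\varphi}$. Hence

$$\pi(S)\ge e^{-\bar\varphi}-e^{-H}\ge e^{-\bar\varphi}/2\ge e^{-H}.$$

We also have $V\le3sn+\|w\|_1\le4sn$.

Take $\lambda=1/\Lambda$, so that $\lambda^2sn=L$. The distance $\mathrm{HD}(x,x')$ is a sum of independent Bernoulli variables with total mean at most $\|w\|_1$. Its exponential moment at $\lambda$ is therefore at most $e^{\lambda\|w\|_1+L}$. Together with Lemma 4.5, this shows that each of the following fails with probability at most $e^{-\ell}$:

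$$\mathrm{HD}(x,x')\le\|w\|_1+\Lambda(L+\ell),\qquad\mathrm{HD}(x',y)\le\Lambda\Big(\frac{\bar\varphi+1}2+24L+\ell\Big).$$

When both hold, $\mathrm{HD}(x,y)\le J_z(w)+15\Lambda\ell$.

Each round has four failure events: these two bounds and the two subroutines. Over all rounds, their total probability is at most $4Re^{-\ell}=4e^{-2L}$.

**Some round is good.** Take $T$ and $T'$ from Claim 4.3. Since $\mu(S)>\kappa$, we have $\mu(S\setminus T)\ge e^{-L}$. So, except with probability $2e^{-L}$, we have $x\notin T'$ and $\mathrm{HD}(x,S\setminus T)\le\sqrt{2nL}$.

Given $x$, the variable $\Phi(z)$ is nonnegative with mean $\Theta(x)\le\Lambda H$. By Markov's inequality, it is at most $\Theta(x)+\Lambda L$ with probability at least $L/(H+L)$. This happens in some round, except with probability $e^{-L}$. In that round,

$$J_z(w)\le\mathrm{HD}(x,S\setminus T)+12\Lambda L\le2\sqrt{nL}.$$

The total failure probability is at most $3e^{-L}+4e^{-2L}\le\delta$. Outside these events, the output satisfies

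$$\mathrm{HD}(x,y)\le\mathrm{HD}(x,S\setminus T)+21\Lambda\ell=\mathrm{HD}(x,S\setminus T)+O\big(\alpha\ln(1/\alpha)\big)\sqrt{n\ln(1/\kappa\delta)}.$$

Choosing $\alpha$ to be a small constant times $\eta^2$ completes the proof. ∎

## 5 Consequences for Concentration and Robust Learning

**Corollary 5.1.** *Let $\mu$ be log-concave. Suppose that every set of measure at least $\varepsilon$ is within distance $r$ of a $1-\delta_0$ fraction of the points. If $\mu(S)\ge\varepsilon+\kappa$, the algorithm of Theorem 1.1 reaches $S$ within distance $(1+\eta)r$ with probability at least $1-\delta_0-\delta$.*

*Proof.* The set $S\setminus T$ has measure at least $\varepsilon$. ∎

Every log-concave measure has an affine image that is isotropic, meaning that it is centered with identity covariance. Let $C_n$ be the supremum of the Poincaré constants of isotropic log-concave measures on $\mathbb R^n$. Klartag [Kla23] proved $C_n=O(\log n)$, and the recent preprints [BKL26, BK26] give $C_n=O(1)$.

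**Corollary 5.2 (Every norm).** *Let $\mu$ be isotropic and log-concave, and let $\mu(S)\ge\varepsilon$, where $\varepsilon\le1/2$. In time $\operatorname{poly}(n/\varepsilon\delta)$ and with probability at least $1-\delta$, one can find $y\in S$ such that, for every norm $\|\cdot\|$,*

$$\|x-y\|=O\big(\sigma\sqrt{C_n}\,\ln(1/\varepsilon\delta)\big),\qquad\text{where }\sigma=\max_{|v|=1}\|v\|.$$

*For every norm, some half-space of measure $1/2$ is at distance at least $\sigma/4$ from a quarter of the points.*

*Proof.* By the Gromov–Milman theorem [GM83, Led01], sets of measure $\varepsilon/2$ are within Euclidean distance $O(\sqrt{C_n}\ln(1/\varepsilon\delta))$ of a $1-\delta/2$ fraction of the points. Apply Corollary 5.1 with $\eta=1$, $\kappa=\varepsilon/2$ and error $\delta/2$.

For the second statement, choose $u$ of dual norm $1$ with $|u|=\sigma$. The variable $\langle u,x\rangle$ is log-concave with standard deviation $\sigma$, so its density is at most $1/\sigma$. Take the half-space below its median. ∎

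Now let $S$ be the error region of a classifier. As in [MM19, EMM20], the attacker can test membership in $S$. Put $r'=(1+\eta)r$ in the log-concave setting, and $r'=r+\eta\sqrt{n\ln(1/\kappa\delta)}$ on the cube.

**Corollary 5.3 (Computational robustness is close to true robustness).** *Suppose our algorithm finds an error within distance $r'$ of $x\sim\mu$ with probability at most $p$. Then the classifier can be corrected on a set of measure at most $\kappa$ so that at most a $p+\delta$ fraction of the inputs have any error within distance $r$.*

*Proof.* If $\mu(S)\le\kappa$, correct the classifier on $S$. Otherwise correct it on $T$. The new error region is $S\setminus T$, and Theorem 1.1 or Theorem 1.2 applies. ∎

## 6 Limits of Instance-Optimal Algorithms

Let $\mu$ be uniform on $[0,1]^n$ with the Euclidean metric, or on $\{0,1\}^n$ with the Hamming metric and $n$ large. Let $m\le2^n$ be a power of two. In the first case, let $r_0>0$ be arbitrary and $r_1=1/4$. In the second, let $r_0=\log_2m$ and $r_1=\sqrt n/2$.

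**Proposition 6.1.** *There are sets $S_1,\dots,S_m$, each of measure at least $1/2$, with the following properties.*

1. *For every $j$ and every $T$ with $\mu(T)\le\kappa$, all but an $m\kappa$ fraction of the points are within $r_0$ of $S_j\setminus T$.*
2. *For a constant fraction of the inputs $x$, every $q$-query algorithm finds a point of $S_j$ within $r_1$ of $x$ with probability at most $(q+1)/m$, when $j$ is uniformly random.*

*Proof.* Cut the space into fibers of diameter at most $r_0$. In the first case these are equal segments parallel to the first axis. In the second they are the subcubes on the first $\log_2m$ coordinates. Divide each fiber into $m$ equal parts, and let $A_j$ be the union of the $j$th parts. Put $S_j=S_0\cup A_j$, where $S_0$ is the half-space $\{x_1\ge1/2\}$ or $\{\sum_i x_i\ge n/2\}$, respectively.

If $x$ is farther than $r_0$ from $S_j\setminus T$, then the $j$th part of its fiber lies in $T$. This proves the first property.

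A constant fraction of the inputs are farther than $r_1$ from $S_0$. For these inputs, the algorithm must output a point of $A_j$. Until it queries such a point, it sees the same answers as for $S_0$. In the run with oracle $S_0$, the queries and the output meet at most $q+1$ of the sets $A_j$. This proves the second property. ∎

Taking $T=\varnothing$ and $m$ superpolynomial shows that no efficient membership-query algorithm competes with the distance to $S$ itself. Taking $m$ to be a small constant times $1/\kappa$ shows that $\Omega(1/\kappa)$ queries are needed whenever $\delta$ is a small constant and the approximation error is below $r_1-r_0$.

It remains open whether Theorem 1.2 has a multiplicative version, whether it extends to all product measures, and whether either running time can be made polynomial in $1/\eta$.
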